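# Beyond Lipschitz regularity for inner-variational equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwaniec, Kovalev and Onninen proved that a planar Sobolev map $h$ with nonnegative Jacobian and Hölder continuous Hopf product $h_z\overline{h_{\bar z}}$ is locally Lipschitz, but need not be $C^1$. We show that the metric tensor $Dh^TDh$ nevertheless satisfies an optimal Schauder theory. It is continuous if the Hopf product is Dini continuous, $C^\alpha$ if the Hopf product is $C^\alpha$, and Lipschitz if the Hopf product is holomorphic. We also extend their general Lipschitz theorem to equations $h_{\bar z}=H(z,h_z)$ that are merely elliptic for large gradients and Dini continuous in $z$, and we prove that solutions are $C^1$ where the gradient is large. Examples show that these results are sharp.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain and $h\in W^{1,2}_{\rm loc}(\Omega,\mathbb C)$. Put
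$$\phi=h_z\overline{h_{\bar z}},\qquad J=|h_z|^2-|h_{\bar z}|^2,\qquad E=|h_x|^2+|h_y|^2=2|h_z|^2+2|h_{\bar z}|^2 .$$
Then
$$4\phi=|h_x|^2-|h_y|^2-2i\,h_x\!\cdot h_y,\qquad J^2=\tfrac14E^2-4|\phi|^2. \tag{1.1}$$
So $E$ is the trace of the metric tensor $Dh^TDh$, and the Hopf product $\phi$ encodes its trace-free part. The map $h$ is stationary for inner variations of the Dirichlet energy exactly when $\phi$ is holomorphic.

### Previous results

**Theorem (Iwaniec–Kovalev–Onninen [IKO]).** *Let $H(z,\xi)$, defined for $|\xi|>R$, be bounded and Hölder continuous in $z$, uniformly in $\xi$. Suppose that*
$$|H(z,\xi)-H(z,\eta)|\le L\,|1/\xi-1/\eta|.$$
*If $J\ge0$ and $h_{\bar z}=H(z,h_z)$ a.e. on $\{|h_z|>R\}$, then $h$ is locally Lipschitz. In particular this holds if $J\ge 0$ and $\phi$ is Hölder continuous.*

They also showed that $h$ need not be $C^1$, and that mere continuity of $\phi$ is not enough. To my knowledge this is still the best result in this generality. Stronger conclusions have been obtained under additional hypotheses.

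- If $\phi$ is holomorphic and $h$ is open and discrete, then $h$ is harmonic [IKO2]. Partial harmonicity is studied in [CIKO].
- The Hopf equation is uniformly elliptic on quasiconformal matrices, which gives regularity of quasiconformal solutions; see [HMT].
- For the equations of $L^p$ mean distortion, Martin and Yao obtain diffeomorphic regularity of extremal maps [MY1, MY2].
- Gradient continuity for very degenerate planar equations is studied in [SV, DS, LL, LT]. These works treat monotone fields that do not depend on $z$.

The general results of Lamy and Tione [LT] start from Lipschitz solutions and exclude rank-one connections. The Hopf equation has such connections: every $h=h(x)$ with $|h'|=2$ has $\phi=1$ and $J=0$.

### New results

A *Dini modulus* is a nondecreasing function $\omega\ge0$ with $\int_0^1\omega(t)\,dt/t<\infty$. Let $T_R(\xi)=(|\xi|-R)_+\,\xi/|\xi|$, with $T_R(0)=0$. Functions are identified with their continuous representatives when these exist.

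Let $0\le k<1$ and $R>0$, and let $\omega$ be a Dini modulus. We consider functions $H$ such that, for $z,w\in\Omega$ and $|\xi|,|\eta|>R$,
$$|H(z,\xi)-H(z,\eta)|\le k|\xi-\eta|, \tag{H1}$$
$$|H(z,\xi)-H(w,\xi)|\le\omega(|z-w|)\,|\xi|. \tag{H2}$$

**Theorem A.** *Assume (H1), (H2) and $|H(z,\xi)|\le k|\xi|+N$, where $N\ge0$. Let $h\in W^{1,2}_{\rm loc}(\Omega)$ satisfy*
$$h_{\bar z}=H(z,h_z)\ \text{ a.e. on }\{|h_z|>R\},\qquad |h_{\bar z}|\le N\ \text{ a.e. on }\{|h_z|\le R\}.$$
*Put $R_*=(R+2N)/(1-k)$.*

1. *The map $h$ is locally Lipschitz. If $r\le r_0(k,\omega)$ and $B(z_0,2r)\subset\Omega$, then*
$$\|Dh\|_{L^\infty(B(z_0,c_kr))}\le C_k\big(R_*+r^{-1}\operatorname{osc}_{B(z_0,r)}h\big).$$
2. *The function $T_{R_*}(h_z)$ is continuous in $\Omega$. In particular $\{|h_z|>R_*\}$ is open, and $h$ is $C^1$ there.*

The bound on $|H|$ follows locally from (H1) and (H2). The bound on $h_{\bar z}$ follows from $J\ge0$ if $N\ge R$. The hypotheses of [IKO] imply ours after increasing $R$, so Theorem A contains their theorem. It replaces the decay $|D_\xi H|=O(|\xi|^{-2})$ by plain ellipticity, allows linear growth of $H$, and replaces Hölder continuity by Dini continuity.

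The next theorem is the main result. In its terms, the conclusion of [IKO] is $Dh^TDh\in L^\infty_{\rm loc}$.

**Theorem B.** *Let $h\in W^{1,2}_{\rm loc}(\Omega)$ with $J\ge0$ a.e.*

(a) *If $\phi$ is locally Dini continuous, then $Dh^TDh$ and $J$ are continuous. On the open set $\{J>0\}$, the map $h$ is a local $C^1$ diffeomorphism.*

(b) *If $\phi\in C^\alpha_{\rm loc}$ with $0<\alpha<1$, then $Dh^TDh\in C^\alpha_{\rm loc}$ and $J\in C^{\alpha/2}_{\rm loc}$. For every disc $B\Subset\Omega$ of radius $r$,*
$$\sup_{\frac12B}E+r^\alpha[E]_{C^\alpha(\frac12B)}\le C_\alpha\Big(\frac1{|B|}\int_BE+r^\alpha[\phi]_{C^\alpha(B)}\Big). \tag{1.2}$$

(c) *If $\phi$ is holomorphic, then $Dh^TDh$ is locally Lipschitz and $J\in C^{1/2}_{\rm loc}$.*

No injectivity, minimality or distortion bound is assumed. The conclusions hold across the set $\{J=0\}$, where ellipticity fails and $Dh$ can be nowhere continuous.

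**Corollary C.** *Let $G:[0,1)\to(0,\infty)$ be $C^1$, nondecreasing and unbounded, and let $\Phi$ be locally Dini continuous. Let $h\in W^{1,2}_{\rm loc}(\Omega)$. Suppose that at almost every point either $Dh=0$, or $J>0$ and*
$$G(|h_{\bar z}/h_z|)\,h_z\overline{h_{\bar z}}=\Phi.$$
*Then $h\in C^1(\Omega)$.*

With $G(t)=\big(\frac{1+t^2}{1-t^2}\big)^{p-1}$ and $\Phi$ holomorphic, this is the inner-variational equation of the neo-Hookean energy $\int E^pJ^{1-p}$ from [IKO, §2.3]. Thus for $p>1$ its finite-energy inner-stationary maps are $C^1$, not only Lipschitz.

Section 7 shows that $k<1$, the Dini condition and all the exponents in Theorem B are sharp.

### Method

Following [IKO], we compare $h$ with a family of regular solutions $F^\lambda$. Our use of injectivity to separate gradient values also draws on [FS, KS]; compare [LT].

Theorem B needs two further ingredients. First, we write $Dh(z)=DF^{\Lambda(z)}(z)$ and show that the parameter $\Lambda$ is quasiregular with distortion close to $1$, even where the ellipticity of the equation is arbitrarily poor. This is a nonlinear analogue of Bers's derivative of a pseudoanalytic function. Second, the flux of $\log|\Lambda|$ around a circle is an integer multiple of $2\pi$. This lets us apply Beurling's estimate at the degenerate set.

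### Notation and standard facts

Write $B_r=B(0,r)$, $\mathbb D=B_1$ and $\|Df\|=|f_z|+|f_{\bar z}|$. The mean of $f$ over $B$ is $\langle f\rangle_B$. The Cauchy and Beurling transforms satisfy $(\mathcal C\psi)_{\bar z}=\psi$ and $(\mathcal C\psi)_z=\mathcal S\psi$, and $\mathcal S$ is an isometry of $L^2(\mathbb C)$.

A map $g\in W^{1,2}_{\rm loc}$ is *$k$-quasiregular* if $|g_{\bar z}|\le k|g_z|$ a.e. Put $\gamma=(1-k)/(1+k)$. We use the following facts from [A, AIM].

**(Q1)** Such a map is continuous and satisfies the Caccioppoli inequality. For $\theta\le\frac12$,
$$\operatorname{osc}_{\theta B}g\le C_k\theta^\gamma\langle|g-\langle g\rangle_B|^2\rangle_B^{1/2}.$$
Locally uniform limits of $k$-quasiregular maps are $k$-quasiregular.

**(Q2)** Such a map is a holomorphic function of a quasiconformal map. This has two consequences.

- If $g$ is continuous on $\overline B$ and $w\notin g(\partial B)$, then the number of solutions of $g=w$ in $B$ is at most the winding number of $g-w$ on $\partial B$.
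- For each $z_0$ there is $C$ such that, for all small $r$,
$$\max_{|z-z_0|\le r}|g(z)-g(z_0)|\le C\min_{|z-z_0|=r}|g(z)-g(z_0)|.$$

**(Q3)** If $\mu$ is measurable and $|\mu|\le k$, there is a quasiconformal map $f$ of $\mathbb D$ onto $\mathbb D$ with $f_{\bar z}=\mu f_z$ and $f(0)=0$. It satisfies Mori's inequality $|f(z)|\le16|z|^\gamma$. Every $W^{1,2}_{\rm loc}$ solution of the same equation on an open subset of $\mathbb D$ is a holomorphic function of $f$.

## 2. Comparison solutions

The first lemma is the usual freezing argument. For Hölder coefficients see [ACFJK].

**Lemma 2.1.** *Let $\mathcal G:B_2\times\mathbb C\to\mathbb C$ be $k$-Lipschitz in the second variable. Suppose $|\mathcal G(z,\zeta)-\mathcal G(w,\zeta)|\le\varpi(|z-w|)$ for a Dini modulus $\varpi$. If $f\in W^{1,2}(B_2)$ solves $f_{\bar z}=\mathcal G(z,f_z)$, then $f\in C^1(\overline{\mathbb D})$ and*
$$\sup_{\mathbb D}\|Df\|\le C_k\Big(\|Df\|_{L^2(B_2)}+\int_0^2\varpi(t)\frac{dt}t\Big).$$
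*The modulus of continuity of $Df$ on $\overline{\mathbb D}$ is controlled by $k$, $\varpi$ and $\|Df\|_{L^2}$. It is a Hölder modulus if $\varpi$ is.*

*Proof.* Let $B=B(z_1,\rho)$ with $|z_1|\le1$ and $\rho\le1$. By contraction in $L^2$, solve
$$\psi=\chi_B\big[\mathcal G(z_1,f_z+\mathcal S\psi)-\mathcal G(z,f_z)\big].$$
Then $\|\psi\|_2\le\varpi(\rho)|B|^{1/2}/(1-k)$, and $v=f+\mathcal C\psi$ solves $v_{\bar z}=\mathcal G(z_1,v_z)$ in $B$. Difference quotients of $v$ are $k$-quasiregular. By (Q1), so are $v_x$ and $v_y$.

Let $O(\rho)$ be the $L^2$ mean oscillation of $Df$ on $B(z_1,\rho)$. Applying (Q1) to $v_x$ and $v_y$ gives
$$O(\theta\rho)\le C\theta^\gamma O(\rho)+C\theta^{-1}\varpi(\rho).$$
Fix $\theta\le\frac12$ with $C\theta^\gamma\le\frac12$. Then
$$O(\theta^j)\le2^{-j}O(1)+C\sum_{i<j}2^{i-j}\varpi(\theta^i).$$
Since $\sum_i\varpi(\theta^i)\le C\int_0^2\varpi\,dt/t$, the series $\sum_jO(\theta^j)$ converges uniformly in $z_1$. So the continuous functions $z_1\mapsto\langle Df\rangle_{B(z_1,\theta^n)}$ converge uniformly to $Df$, with error at most $C\sum_{j\ge n}O(\theta^j)$. All the assertions follow. ∎

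Assume now (H1), (H2) and $0\in\Omega$. For $|\lambda|>R$ put
$$A_\lambda z=\lambda z+H(0,\lambda)\bar z.$$

**Lemma 2.2.** *For $0<\varepsilon<1$ there is $r_\varepsilon=r_\varepsilon(k,\omega)>0$ with the following property. Let $r\le r_\varepsilon$ and $B_{2r}\subset\Omega$. Then for $(1-\varepsilon)|\lambda|>R$ there are maps $F^\lambda\in C^1(\overline{B_r})$, depending continuously on $\lambda$ in the $C^1$ norm, with*
$$F^\lambda(0)=0,\qquad F^\lambda_{\bar z}=H(z,F^\lambda_z),\qquad\|DF^\lambda-A_\lambda\|\le\varepsilon|\lambda|.$$

*Proof.* Let $\pi$ be the nearest-point projection onto $\{|\zeta|\le\varepsilon|\lambda|\}$, and put
$$\mathcal G(z,\zeta)=H(rz,\lambda+\pi\zeta)-H(0,\lambda).$$
This satisfies the hypotheses of Lemma 2.1 with $\varpi(t)=2|\lambda|\omega(rt)$, and $|\mathcal G(z,0)|\le\varpi(2)$.

Solve $\psi=\chi_{B_2}\mathcal G(z,\mathcal S\psi)$ by contraction in $L^2$, and let $f=\mathcal C\psi$. Then $\|Df\|_{L^2}\le C_k\varpi(2)$. By Lemma 2.1,
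$$\sup_{\mathbb D}\|Df\|\le C_k|\lambda|\int_0^{4r}\omega(t)\frac{dt}t\le\varepsilon|\lambda|$$
if $r$ is small. So $\pi f_z=f_z$ on $\mathbb D$, and $F^\lambda(z)=A_\lambda z+r\big(f(z/r)-f(0)\big)$ has the stated properties.

Changing $\lambda$ to $\lambda'$ changes $\mathcal G$ by at most $2|\lambda-\lambda'|$. Hence $Df$ depends continuously on $\lambda$ in $L^2$. The equicontinuity in Lemma 2.1 upgrades this to the uniform norm on $\overline{\mathbb D}$. ∎

## 3. Lipschitz bound and continuity of large gradients

**Proposition 3.1.** *Assume (H1), (H2) and $|H(z,\xi)|\le k|\xi|$. Let $h\in W^{1,2}_{\rm loc}(\Omega)$ satisfy, for a.e. $z$,*
$$|h_{\bar z}(z)-H(z,\xi)|\le k|h_z(z)-\xi|\qquad\text{for all }|\xi|>R. \tag{S}$$
*Then both conclusions of Theorem A hold with $R$ in place of $R_*$.*

*Proof.* Taking $\xi=h_z$ in (S) shows that $h_{\bar z}=H(z,h_z)$ where $|h_z|>R$. Also by (S), $F^\lambda-h$ is $k$-quasiregular for every map $F^\lambda$ of Lemma 2.2. In particular $h$ is continuous.

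Let $\Omega'$ be the set of full measure where the partial derivatives of $h$ exist and (S) holds. We work near an arbitrary point, which we take to be $0$, and we assume $h(0)=0$. Put
$$\Xi(\lambda)=\lambda+H(0,\lambda),\qquad\mathcal Q(\rho)=\Big\{\frac{h(z+\tau)-h(z)}\tau:\ \tau>0,\ z,z+\tau\in B_\rho\Big\}.$$

**Step 1: injectivity excludes difference quotients.** Take a family from Lemma 2.2, a radius $\rho\le r$, and a closed disc $D=\overline B(\xi,s)$ of its parameters. Suppose that for every $\lambda\in D$ we have $\varepsilon|\lambda|\le(1-k)s/2$ and $F^\lambda-h$ is injective on $B_\rho$. We claim that
$$\operatorname{dist}\big(\Xi(\xi),\mathcal Q(\rho)\big)\ge(1-k)s/2. \tag{3.1}$$

Suppose a quotient $w=(h(z+\tau)-h(z))/\tau$ is closer than this. The function $q(\lambda)=(F^\lambda(z+\tau)-F^\lambda(z))/\tau$ is continuous, and $|q(\lambda)-\Xi(\lambda)|\le\varepsilon|\lambda|$. For $\lambda\in D$,
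$$|\lambda-q(\lambda)+w-\xi|\le\varepsilon|\lambda|+|H(0,\lambda)-H(0,\xi)|+|w-\Xi(\xi)|\le s.$$
By Brouwer's theorem, $\lambda\mapsto\lambda-q(\lambda)+w$ has a fixed point in $D$. At that point $q(\lambda)=w$, contradicting injectivity.

**Step 2: the Lipschitz bound.** Let $\varepsilon=(1-k)/8$. Take $r\le r_\varepsilon$ with $\omega(r)\le\varepsilon$ and $B_{2r}\subset\Omega$, and put
$$\lambda_*=2R+(\varepsilon r)^{-1}\operatorname{osc}_{B_r}h.$$
For $|\lambda|\ge\lambda_*$, the map $g=F^\lambda-h$ satisfies $|g-A_\lambda|\le2\varepsilon|\lambda|r$ on $\overline{B_r}$. If $|z|=r$ and $|z_1|<\varepsilon r$, then
$$|g(z)-g(z_1)-A_\lambda z|\le6\varepsilon|\lambda|r<(1-k)|\lambda|r\le|A_\lambda z|.$$
So $g-g(z_1)$ has winding number $1$ on $\partial B_r$. By (Q2), $g$ is injective on $B_{\varepsilon r}$.

Step 1 therefore applies to every $|\xi|\ge2\lambda_*$, with $s=|\xi|/2$. On $\Omega'\cap B_{\varepsilon r}$, using (S) and (H2), we get
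$$2\varepsilon|\xi|\le|h_x-\Xi(\xi)|\le2|h_z-\xi|+\varepsilon|\xi|.$$
Thus $h_z\ne\xi$ for all such $\xi$, which means $|h_z|<2\lambda_*$. Condition (S) with $|\xi|=2R$ then bounds $h_{\bar z}$. This proves the first conclusion.

**Step 3: choice of a blow-up.** For each $|\lambda|>R$ there is a comparison solution $F$ near $0$ with $DF(0)=A_\lambda$ exactly. To find it, apply Brouwer's theorem to $\lambda'\mapsto\lambda'-F^{\lambda'}_z(0)+\lambda$ on a small closed disc about $\lambda$, with $\varepsilon$ small enough.

Call $\lambda$ *tangent* if $|\lambda|>R$ and
$$\liminf_{z\to0}|h(z)-A_\lambda z|/|z|=0.$$
We choose radii $r_j\to0$, a limit $h_\infty$ of $h_j(z)=h(r_jz)/r_j$, and an open set $\mathcal O$ as follows.

*Case 1: some $\lambda_0$ is tangent.* Apply the second part of (Q2) to $F-h$, where $DF(0)=A_{\lambda_0}$. This gives $r_j\to0$ such that $h_j\to h_\infty=A_{\lambda_0}$ uniformly on $\overline{\mathbb D}$. Put $\mathcal O=\{|\lambda|>R\}\setminus\{\lambda_0\}$. By (H1), $A_\lambda-h_\infty$ is injective for $\lambda\in\mathcal O$.

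*Case 2: no $\lambda$ is tangent.* By Step 2 we can choose $r_j\to0$ so that $h_j$ converges locally uniformly in $\mathbb C$ to a Lipschitz map $h_\infty$. Put $\mathcal O=\{|\lambda|>R\}$.

For $\lambda\in\mathcal O$, the map $A_\lambda-h_\infty$ is a limit of rescalings of $F-h$, where $DF(0)=A_\lambda$. So it is quasiregular. Since $\lambda$ is not tangent,
$$|A_\lambda z-h_\infty(z)|\ge c_\lambda|z|\qquad\text{with }c_\lambda>0.$$
Its winding number on $|z|=\rho$ is therefore independent of $\rho$ and of $\lambda$ in the connected set $\mathcal O$. For large $\lambda$ it equals $1$. Applying (Q2) on large discs, we find again that $A_\lambda-h_\infty$ is injective for $\lambda\in\mathcal O$.

**Step 4: the cluster set.** Each $\mathcal Q(\rho)$ is a continuous image of a convex set, and is bounded for small $\rho$. Hence
$$\mathcal Q=\bigcap_{\rho>0}\overline{\mathcal Q(\rho)}$$
is compact and connected. We claim that $\mathcal Q\cap\Xi(\mathcal O)=\emptyset$.

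Fix $D=\overline B(\xi,s)\subset\mathcal O$, and put $g_\lambda=A_\lambda-h_\infty$. By injectivity and compactness,
$$|g_\lambda(z)-g_\lambda(z_1)|\ge d>0\qquad(|z|=1,\ |z_1|\le\tfrac12,\ \lambda\in D).$$
The winding number of $g_\lambda-g_\lambda(z_1)$ on $\partial\mathbb D$ is at most $1$, since the image is a Jordan curve.

Take $\varepsilon$ small and then $j$ large, and use the family of Lemma 2.2 on $B_{r_j}$. For all $\lambda\in D$, the map $(F^\lambda-h)(r_jz)/r_j$ is within $d/3$ of $g_\lambda$ on $\overline{\mathbb D}$. By (Q2), $F^\lambda-h$ is injective on $B_{r_j/2}$. Now (3.1) gives $\Xi(\xi)\notin\mathcal Q$, proving the claim.

The map $\Xi$ is continuous and injective, hence open. In Case 1, the point $\Xi(\lambda_0)=\lim h(r_j)/r_j$ belongs to $\mathcal Q$, and by the claim it is isolated in $\mathcal Q$. So $\mathcal Q=\{\Xi(\lambda_0)\}$ in that case.

**Step 5: continuity.** Let $z_n\in\Omega'$ with $z_n\to0$ and $(h_z,h_{\bar z})(z_n)\to(a,b)$. Then $a+b\in\mathcal Q$, and
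$$|b-H(0,\xi)|\le k|a-\xi|\qquad\text{for all }|\xi|>R.$$

In Case 1 we get $|a-\lambda_0|=|b-H(0,\lambda_0)|\le k|a-\lambda_0|$, so $a=\lambda_0$. In Case 2 we get $|a|\le R$, since otherwise $a+b=\Xi(a)\in\Xi(\mathcal O)$.

Thus $T_R(h_z)$ has a limit along $\Omega'$ at every point of $\Omega$, and so has a continuous representative. Where it is nonzero, both $h_z$ and $h_{\bar z}=H(z,h_z)$ are continuous. ∎

**Proof of Theorem A.** Let $R'>R_*$ and $k'=(kR'+2N)/(R'-R)$. Then $k\le k'<1$, and
$$k|\xi|+2N\le k'(|\xi|-R)\qquad\text{for }|\xi|>R'.$$
This gives $|H|\le k'|\xi|$. It also gives (S), with constants $k',R'$, at points where $|h_z|\le R$. At the other points (S) follows from (H1). So Proposition 3.1 applies.

For $R'=2R_*$ we have $k'\le(1+k)/2$, which gives the estimate. As $R'\downarrow R_*$, the functions $T_{R'}$ converge uniformly to $T_{R_*}$, which gives the continuity. ∎

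**Proof of Theorem B(a).** Since $J\ge0$, we have $|h_{\bar z}|\le|\phi|^{1/2}\le|h_z|$. Put $H(z,\xi)=\overline{\phi(z)}/\bar\xi$. Then
$$h_{\bar z}-H(z,\xi)=-\frac{h_{\bar z}}{\bar\xi}\;\overline{(h_z-\xi)}. \tag{3.2}$$

Fix $z_0$ and $\eta>0$, and let $R=|\phi(z_0)|^{1/2}+\eta$. Near $z_0$ we have $R-2\eta\le|\phi|^{1/2}\le kR$ for some $k<1$. There Proposition 3.1 applies, with (S) supplied by (3.2). So, near $z_0$, the function
$$V=T_{|\phi|^{1/2}}(h_z)$$
is within $2\eta$ of the continuous function $T_R(h_z)$. As $z_0$ and $\eta$ are arbitrary, $V$ is continuous.

Hence $|h_z|=|V|+|\phi|^{1/2}$ is continuous. So is $|h_{\bar z}|$, which equals $|\phi|/|h_z|$ where $h_z\neq0$ and never exceeds $|h_z|$. Thus $E$ and $J$ are continuous. The open set
$$U=\{J>0\}=\{|h_z|>|\phi|^{1/2}\}$$
equals $\{V\ne0\}$. On it, $h_z$ and $h_{\bar z}=\bar\phi/\overline{h_z}$ are continuous. ∎

**Proof of Corollary C.** Let $\mathcal M:\mathbb C\to\mathbb D$ be the inverse of $\zeta\mapsto G(|\zeta|)\zeta$. It is $1/G(0)$-Lipschitz. The map $h$ solves $h_{\bar z}=H(z,h_z)$ a.e., where
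$$H(z,\xi)=\xi\,\mathcal M\big(\overline{\Phi(z)}/|\xi|^2\big),\qquad H(z,0)=0.$$
Condition (H2) holds locally for every $R>0$.

The following ellipticity bound is essentially that of [MY1, §3]. Fix $z$ with $\Phi(z)\ne0$; otherwise $H(z,\cdot)=0$. Up to a unimodular constant, $H(z,\xi)=\mu(|\xi|)\xi$, where $\mu G(\mu)=|\Phi(z)|/a^2$ at $a=|\xi|$. Logarithmic differentiation gives $-2\mu\le a\mu'\le0$. So the singular values $\mu$ and $|\mu+a\mu'|$ of $D_\xi H$ are at most $\mu<1$.

Locally in $z$, we have $\mu\le k_0<1$ for $|\xi|\ge R/2$. A segment with an endpoint in $\{|\xi|>R\}$ has at least a third of its length outside $B_{R/2}$. Therefore
$$|H(z,\xi)-H(z,\eta)|\le\tfrac{2+k_0}3|\xi-\eta|\qquad(|\xi|>R,\ \eta\in\mathbb C).$$
This gives the remaining hypotheses of Proposition 3.1. So $T_R(h_z)$ is continuous for every $R>0$. Hence $h_z$ is continuous, and so is $h_{\bar z}=H(z,h_z)$. ∎

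## 4. An estimate for holomorphic functions

We use the Beurling–Nevanlinna theorem [R, §4.5] in the following form. Let $b$ be continuous and subharmonic in $B(\zeta,\rho)$, with $0\le b\le S$. If $b$ has a zero on every circle $|z-\zeta|=\tau<\rho$, then
$$b(z)\le\tfrac4\pi S\arctan\sqrt{|z-\zeta|/\rho}\le2S\sqrt{|z-\zeta|/\rho}. \tag{4.1}$$

The next lemma makes no assumption on the size of the complement of $W$.

**Lemma 4.1.** *Let $t>0$, and let $a:\mathbb D\to[t,\infty)$ be bounded and continuous. Suppose that $a=|\Psi|$ on $W=\{a>t\}$, where $\Psi$ is holomorphic in $W$. For $\ell\in\{\frac12,1\}$ put*
$$w_\ell=(a/t)^\ell-(t/a)^\ell.$$

(i) *If $\zeta\notin W$ and $z\in B(\zeta,\rho)\subset\mathbb D$, then*
$$w_\ell(z)\le2\sqrt{|z-\zeta|/\rho}\;\sup_{B(\zeta,\rho)}w_\ell.$$

(ii) *The function $w_1^2$ is Lipschitz on $B_{1/2}$ with constant $C\sup_{\mathbb D}w_1^2$, where $C$ is absolute.*

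*Proof.* (i) We may assume $z\in W$ and, after multiplying $\Psi$ by a unimodular constant, that $\Psi(z)>0$. Put
$$b=w_\ell\,|\cos(\ell\arg\Psi)|\ \text{ in }W,\qquad b=0\ \text{ in }\mathbb D\setminus W.$$
This is well defined because $2\ell$ is an integer, and it is continuous. Locally in $W$ we have $b=|\operatorname{Re}(X-1/X)|$ with $X=(\Psi/t)^\ell$. Thus $b\ge0$ is harmonic where it is positive, and hence is subharmonic in $\mathbb D$. For the same reason, $v=\log(a/t)$ is subharmonic in $\mathbb D$.

Suppose that $b$ has no zero on some circle $\Gamma\subset B(\zeta,\rho)$ centred at $\zeta$. Then $\Gamma\subset W$ and $\Psi(\Gamma)$ misses a ray from the origin. So $\Psi$ has winding number zero on $\Gamma$. This winding number equals $\frac1{2\pi}\int_\Gamma\partial_nv$, which is the Riesz mass of $v$ inside $\Gamma$. Hence $v$ is harmonic inside $\Gamma$. Since $v>0$ on $\Gamma$, we get $v(\zeta)>0$, a contradiction.

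So (4.1) applies to $b$. Finally, $b(z)=w_\ell(z)$.

(ii) The function $Y=\Psi/t-t/\overline\Psi$ is harmonic in $W$, and $|Y|=w_1$. Let $S=\sup w_1$. For $z\in W\cap B_{1/2}$, let
$$d=\min\{\operatorname{dist}(z,\mathbb D\setminus W),1/8\}.$$
Then $|Y|\le CS\sqrt d$ on $B(z,d)$. This is trivial if $d=1/8$. Otherwise it follows from (i) at a nearest point $\zeta\notin W$, with $\rho=1/4$.

The gradient estimate for harmonic functions gives $|\nabla Y(z)|\le CS/\sqrt d$. Therefore $|\nabla w_1^2(z)|\le CS^2$. Since $w_1^2$ is continuous and vanishes outside $W$, the claim follows. ∎

## 5. Proof of Theorem B(b)

### 5.1. Tangent solutions

Let $\phi\in C^\alpha_{\rm loc}$. Near any point of $U$, the values of $h_z$ lie in a small closed disc on which $\xi\mapsto\bar\phi/\bar\xi$ is a uniform contraction. Compose this function with the projection onto that disc and apply Lemma 2.1. We find that $Dh$ is Hölder continuous near each point of $U$, with an exponent that may depend on the point.

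**Lemma 5.1.** *Let $g\in C^{1,\beta}(\overline{B_r})$ solve $g_{\bar z}=\nu\,\overline{g_z}$, where $\nu\in C^\beta(\overline{B_r})$ and $|\nu|\le k<1$. If $Dg(0)=0$, then*
$$\langle\|Dg\|\rangle_{B_\rho}\le C\rho\qquad(0<\rho\le r).$$
*The constant depends only on $r,k,\beta$ and the two norms.*

*Proof.* Put $\tilde g=g-\nu(0)\bar g$ and $w=\tilde g_z=(1-\nu(0)\bar\nu)g_z$. Then $\tilde g_{\bar z}=(\nu-\nu(0))\overline{g_z}$, so
$$|\tilde g_{\bar z}|\le C|z|^\beta|w|.$$

Let $O(\rho)$ be the $L^2$ mean oscillation of $w$ on $B_\rho$, and let $N(\rho)=\sum_{j\ge0}O(2^{-j}\rho)$. This is finite because $w\in C^\beta$. Since $w(0)=0$, telescoping the means gives $\langle|w|^2\rangle_{B_\rho}^{1/2}\le3N(\rho)$.

The function $w-\mathcal S(\chi_{B_\rho}\tilde g_{\bar z})$ is holomorphic in $B_\rho$. For a holomorphic function, the power series shows that halving the radius at least halves the $L^2$ mean oscillation. Therefore
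$$O(\rho/2)\le\tfrac12O(\rho)+C\rho^\beta N(\rho).$$
Sum this over the radii $2^{-j}\rho$, using $N(2^{-j}\rho)\le N(\rho)$. We obtain $N(\rho/2)\le(\frac12+C\rho^\beta)N(\rho)$. Iteration gives $N(2^{-j}r)\le C2^{-j}$, and the lemma follows. ∎

### 5.2. A family adapted to the degeneracy

Assume that $\overline{\mathbb D}\subset\Omega$ and $\phi(0)=c\ge0$. Fix $\delta>[\phi]_{C^\alpha(\mathbb D)}$. For $t>\sqrt c$ put
$$m=t-c/t,\qquad M=t+c/t,\qquad s=m^2,\qquad\kappa=s/M^2\in(0,1].$$
Then $M^2=s+4c$, and $t\mapsto s$ is an increasing bijection onto $(0,\infty)$. The linear map $Mx+imy$ has Hopf product $c$. A dot denotes $t\,\partial_t$, so that
$$\dot m=M,\qquad \dot M=m,\qquad \dot s=2mM.$$

In the next lemma the constants depend only on $\alpha$. In particular, they do not depend on the distortion $M/m$.

**Lemma 5.2.** *If $\epsilon=\delta/s$ is sufficiently small in terms of $\alpha$, there is $F^t=P+iQ\in C^{1,\alpha}(\overline{\mathbb D})$ with Hopf product $\phi$, depending smoothly on $t$, such that*
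$$\begin{aligned}dP&=M\,(dx+O(\epsilon)),&dQ&=m\,(dy+O(\epsilon)),\\ d\dot P&=m\,(dx+O(\epsilon)),&d\dot Q&=M\,(dy+O(\epsilon)),\end{aligned}\tag{5.1}$$
$$|F^t_y|^2=s+O(\delta),\qquad\partial_s|F^t_y|^2=1+O(\epsilon). \tag{5.2}$$

*Proof.* For real $P,Q$, the Hopf product of $P+iQ$ is $P_z^2+Q_z^2$. We seek real functions $p,q$ and put
$$P=Mx+\frac sM\,p,\qquad Q=m(y+q).$$
The equation $P_z^2+Q_z^2=\phi$ becomes
$$(p-iq)_z=\psi-\kappa p_z^2-q_z^2,\qquad\psi=(\phi-c)/s,\qquad\|\psi\|_{C^\alpha}\le2\epsilon.$$

Let $\mathcal T:C^\alpha(\overline{\mathbb D})\to C^{1,\alpha}(\overline{\mathbb D})$ be a bounded right inverse of $\partial_z$, for example a compactly supported extension followed by the conjugate Cauchy transform. By contraction, the equation
$$p-iq=\mathcal T(\psi-\kappa p_z^2-q_z^2)$$
has a solution with $C^{1,\alpha}$ norm $O(\epsilon)$. By the implicit function theorem it is smooth in $(\psi,\kappa)$.

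We have $s\partial_s\psi=-\psi$ and $s\partial_s\kappa=\kappa(1-\kappa)$. Differentiating the fixed-point equation and absorbing the small term gives $\|s\partial_s(p-iq)\|_{C^{1,\alpha}}=O(\epsilon)$. Now (5.1) and (5.2) follow from the identities
$$P=M(x+\kappa p),\qquad \dot P=m\big[x+(2-\kappa)p+2s\partial_sp\big],$$
$$\dot Q=M\big[y+q+2s\partial_sq\big],\qquad|F^t_y|^2=s\big[\kappa p_y^2+(1+q_y)^2\big].\qquad∎$$

For $\lambda=te^{i\vartheta}$ put $F^\lambda=e^{i\vartheta}F^t$. These maps have Hopf product $\phi$ and, by (5.1), positive Jacobian.

### 5.3. The parameter function is quasiregular

Let $\epsilon_0=\epsilon_0(\alpha)$ be small, to be fixed below. Put $s_0=\delta/\epsilon_0$, and let $t_0$ be the corresponding value of $t$. By Theorem B(a), $|h_y|^2$ is continuous. So the set
$$W=\{z\in\mathbb D:\ |h_y(z)|^2>|F^{t_0}_y(z)|^2\}$$
is open.

By (5.2), for $z\in W$ there is a unique $t(z)>t_0$ with $|h_y(z)|=|F^{t(z)}_y(z)|$. Set $t(z)=t_0$ outside $W$. Then $t(z)$ is bounded and continuous on $\mathbb D$. Put
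$$\sigma(z)=\big(t(z)-c/t(z)\big)^2.$$
Since $E=2|h_y|^2+4\operatorname{Re}\phi$, estimate (5.2) gives
$$|E-2\sigma-4c|\le Cs_0\qquad\text{in }\mathbb D. \tag{5.3}$$

At $z\in W$, the matrices $Dh(z)$ and $DF^{t(z)}(z)$ have the same metric tensor, by (1.1). Hence $W\subset U$, and the two matrices differ by a rotation. So there is a continuous function $\Lambda$ on $W$ with
$$|\Lambda(z)|=t(z),\qquad Dh(z)=DF^\lambda(z)\big|_{\lambda=\Lambda(z)}. \tag{5.4}$$

**Lemma 5.3.** *The function $\Lambda$ is locally Lipschitz in $W$, and $|\Lambda_{\bar z}|\le C_\alpha\epsilon_0|\Lambda_z|$ a.e. in $W$.*

*Proof.* We first prove the Lipschitz property. This step is qualitative, and its constants are only locally uniform in $W$.

For $\lambda,\lambda'$ in a compact subset of $\{|\lambda|>t_0\}$,
$$|\lambda-\lambda'|\le C|F^\lambda_y(z)-F^{\lambda'}_y(z)|. \tag{5.5}$$
Indeed, (5.2) controls the difference of the moduli of $\lambda$ and $\lambda'$. The formula $F^\lambda_y=e^{i\vartheta}F^t_y$, with $F^t_y\ne0$, then controls the difference of their arguments.

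Fix $z_1\in W$, and put $F=F^{\Lambda(z_1)}$ and $g=h-F$. Then $Dg(z_1)=0$. By (3.2),
$$g_{\bar z}=\nu\,\overline{g_z},\qquad\nu=-h_{\bar z}/\overline{F_z}.$$
Near $z_1$, the coefficient $\nu$ is Hölder continuous. Also $|\nu|<1$, because $|h_{\bar z}|\le|\phi|^{1/2}<|F_z|$. Lemma 5.1 and (5.5) give
$$\langle|\Lambda-\Lambda(z_1)|\rangle_{B(z_1,\rho)}\le C\rho$$
for small $\rho$, locally uniformly in $z_1$. Take $\rho=|z_1-z_2|$ and average over $B(z_1,\rho)\subset B(z_2,2\rho)$. This yields $|\Lambda(z_1)-\Lambda(z_2)|\le C|z_1-z_2|$.

Now write locally $\Lambda=e^{u+i\Theta}$. Below, $F^t$, $\dot F^t$ and their differentials $d_z$ in the space variable are evaluated at $t=e^{u(z)}$. By (5.4) and the chain rule,
$$d\big[F^{\Lambda(z)}(z)-h(z)\big]=e^{i\Theta}\big(\dot F^t\,du+iF^t\,d\Theta\big).$$
So the right side is closed in the sense of distributions. For Lipschitz functions, $d(f_1\,df_2)=df_1\wedge df_2$. When we apply $d$, the two terms containing $du\wedge d\Theta$ cancel, and we are left with
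$$d_z\dot F^t\wedge du+i\,d_zF^t\wedge d\Theta=0.$$
The real and imaginary parts are
$$d_z\dot P\wedge du-d_zQ\wedge d\Theta=0,\qquad d_z\dot Q\wedge du+d_zP\wedge d\Theta=0.$$
Divide the first equation by $m$ and the second by $M$. By (5.1),
$$|u_y+\Theta_x|+|u_x-\Theta_y|\le C_\alpha\epsilon_0\big(|\nabla u|+|\nabla\Theta|\big).$$
For small $\epsilon_0$, this is the asserted inequality for $u+i\Theta$, and hence for $\Lambda$. ∎

### 5.4. Decay of oscillation

Let $\beta=(1+\alpha)/2$. Fix $\epsilon_0$ so small that $\Lambda$ is $k$-quasiregular with $(1-k)/(1+k)=\beta$. For the rest of this section, constants depend only on $\alpha$.

Extend the Beltrami coefficient of $\Lambda$ by zero to $\mathbb D$, and let $f$ be given by (Q3). Then $\Psi=\Lambda\circ f^{-1}$ is holomorphic in $f(W)$. The function $a(z)=t(f^{-1}(z))$ satisfies the hypotheses of Lemma 4.1 with threshold $t_0$. Put
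$$\tilde\sigma=\sigma\circ f^{-1}=(a-c/a)^2.$$
We claim that
$$\operatorname{osc}_{B_\tau}\tilde\sigma\le C\tau\operatorname{osc}_{\mathbb D}\tilde\sigma+Cs_0/\tau\qquad(0<\tau\le\tfrac12). \tag{5.6}$$

*Suppose $W=\mathbb D$.* Then $v=\log a$ is harmonic and $\tilde\sigma=\Gamma(v)$, where $\Gamma(v)=e^{2v}-2c+c^2e^{-2v}$ is convex and increasing on the range of $v$. On $B_{1/2}$, the gradient estimate for the nonnegative harmonic function $\sup v-v$ gives $|\nabla v|\le C(\sup v-v)$. By convexity,
$$|\nabla\tilde\sigma|\le C\,\Gamma'(v)(\sup v-v)\le C\operatorname{osc}_{\mathbb D}\tilde\sigma .$$
This implies (5.6).

*Suppose $W\ne\mathbb D$.* Then $\sup\tilde\sigma=\operatorname{osc}_{\mathbb D}\tilde\sigma+s_0$. Put $Z=(a-t_0^2/a)^2=t_0^2w_1^2$. We have
$$0\le\sqrt{\tilde\sigma}-\sqrt Z=(t_0^2-c)/a\le\sqrt{s_0}.$$
Therefore
$$0\le\tilde\sigma-Z\le2\sqrt{s_0\tilde\sigma}\le\tau\sup\tilde\sigma+s_0/\tau.$$
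Lemma 4.1(ii) gives $\operatorname{osc}_{B_\tau}Z\le C\tau\sup\tilde\sigma$. Again (5.6) follows.

By Mori's inequality, $f(B_\theta)\subset B_\tau$ with $\tau=16\theta^\beta$. Combining (5.3) and (5.6), for small $\theta$ we get
$$\operatorname{osc}_{B_\theta}E\le C\theta^\beta\operatorname{osc}_{\mathbb D}E+C\theta^{-\beta}\delta.$$
Since $\beta>\alpha$, we can fix $\theta$ with $C\theta^\beta\le\frac12\theta^\alpha$. Let $\delta\downarrow[\phi]_{C^\alpha(\mathbb D)}$.

For a general disc $B(z_0,r)\Subset\Omega$, apply this to $h(z_0+re^{i\vartheta}z)/r$. Its Hopf product is $e^{2i\vartheta}\phi(z_0+re^{i\vartheta}z)$, which is nonnegative at $0$ for a suitable $\vartheta$. Iterating, we obtain for $0<\rho\le r$
$$\operatorname{osc}_{B(z_0,\rho)}E\le C(\rho/r)^\alpha\Big(\operatorname{osc}_{B(z_0,r)}E+r^\alpha[\phi]_{C^\alpha(B(z_0,r))}\Big). \tag{5.7}$$
Thus $E\in C^\alpha_{\rm loc}$. By (1.1), $Dh^TDh$ and $J^2$ belong to $C^\alpha_{\rm loc}$, and so $J\in C^{\alpha/2}_{\rm loc}$.

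To prove (1.2), let $z_1$ maximize $\operatorname{dist}(z,\partial B)^2E(z)$ over $B$, and put $d=\operatorname{dist}(z_1,\partial B)$. Then $E\le4E(z_1)$ on $B(z_1,d/2)$. For $\eta\le\frac12$, (5.7) gives
$$E(z_1)\le\langle E\rangle_{B(z_1,\eta d)}+C\eta^\alpha\big(E(z_1)+r^\alpha[\phi]_{C^\alpha(B)}\big).$$
Choose $\eta$ with $C\eta^\alpha\le\frac12$. Then
$$d^2E(z_1)\le C\int_BE+Cr^{2+\alpha}[\phi]_{C^\alpha(B)}.$$
This bounds $\sup_{\frac34B}E$ by the right side of (1.2). Applying (5.7) on discs of radius $r/4$ centred in $\frac12B$ completes the proof. ∎

## 6. Proof of Theorem B(c)

If $\phi\equiv0$, then $h$ is holomorphic, so assume $\phi\not\equiv0$. By part (a), $h$ is a local homeomorphism in $U$. A Sobolev homeomorphism with holomorphic Hopf product is harmonic [IKO2]. Hence $h_z$ is holomorphic in $U$, and $E$ is smooth there. By (1.1), it suffices to show that $E$ is locally Lipschitz in $\Omega$.

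**Away from the zeros of $\phi$.** Let $B\Subset\Omega$ be a disc of radius $\rho$ whose closure contains no zero of $\phi$. Apply Lemma 4.1(ii), rescaled to $B$, with
$$t=1,\qquad a=|h_z|/|\phi|^{1/2},\qquad \Psi=h_z/\sqrt\phi.$$
We obtain
$$E=2|\phi|(w_1^2+2),\qquad\operatorname{Lip}\big(w_1^2;\tfrac12B\big)\le\frac C\rho\sup_B\frac E{|\phi|}. \tag{6.1}$$
So $E$ is Lipschitz on $\frac12B$.

**At a zero of $\phi$.** Suppose $\phi(0)=0$ and $0\notin U$. Then $|h_z|$ vanishes at $0$. For small $r$ we have $|\phi|^{1/2}\le t:=C_1r^{1/2}$ on $B_r$. Apply Lemma 4.1(i) on $B_r$ with
$$a=\max(|h_z|,t),\qquad \Psi=h_z,\qquad \zeta=0,\qquad \ell=\tfrac12.$$
Note that
$$|h_z|^{1/2}-t^{1/2}\le t^{1/2}w_{1/2}\le|h_z|^{1/2}.$$
Hence $S(r)=\sup_{B_r}|h_z|^{1/2}$ satisfies
$$S(\theta r)\le2\theta^{1/2}S(r)+Cr^{1/4}.$$
Fix $\theta$ with $2\theta^{1/2}\le\frac12\theta^{1/4}$ and iterate. We get $S(r)\le Cr^{1/4}$, so $E(z)\le4|h_z|^2\le C|z|$.

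Now take a small $z_1\ne0$ and $B=B(z_1,|z_1|/2)$. Since $\phi$ has a zero of finite order, on $B$ we have $|\phi|\asymp|\phi(z_1)|$ and $|\phi'|\le C|\phi(z_1)|/|z_1|$. Then (6.1) gives
$$\operatorname{Lip}(E;\tfrac12B)\le C|z_1|^{-1}\sup_BE\le C,$$
uniformly in $z_1$. As $E$ is continuous, it is Lipschitz near $0$. ∎

## 7. Sharpness

**1. Theorem B(c) is optimal.** Let $h=2iy+\frac43\operatorname{Re}z^{3/2}$, with the principal branch. This map is locally Lipschitz in $\mathbb C$, and
$$h_z=\sqrt z+1,\qquad\overline{h_{\bar z}}=\sqrt z-1.$$
Thus $\phi=z-1$, $E=4(1+|z|)$ and $J=4\operatorname{Re}\sqrt z\ge0$. So $E$ is not $C^1$, and $J$ is no better than $C^{1/2}$.

**2. The exponents in Theorem B(b) are optimal.** For $h=x+i\int_0^y|t|^{\alpha/2}dt$ we have
$$4\phi=1-|y|^\alpha,\qquad E=1+|y|^\alpha,\qquad J=|y|^{\alpha/2}.$$

**3. Theorem B(b) fails for $\alpha=1$.** Near $0$, the map $h=z+z^2\log|z|^2$ has $J>0$. Its Hopf product
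$$\phi=(1+z+2z\log|z|^2)\,\bar z^2/z$$
is Lipschitz. But $E(x)=2+8x\log x^2+O(|x|)$ on the real axis, which is not Lipschitz.

**4. The Dini condition cannot be weakened.** This extends an example in [IKO] to every concave modulus. Let $\omega:[0,1]\to[0,1]$ be continuous, increasing and concave, with $\omega(0)=0$ and $\int_0^1\omega\,dt/t=\infty$. On $B_{1/2}$ put
$$h(z)=z\,\psi(|z|),\qquad\psi(r)^2=1+\int_r^1\omega(t)\frac{dt}t.$$
Then $h\in W^{1,2}$, and $h$ is not Lipschitz near $0$. With $\omega$ and $\psi$ evaluated at $|z|$,
$$J=\psi^2-\frac\omega2>0,\qquad\phi=\frac{\bar z}z\Big(\frac{\omega^2}{16\psi^2}-\frac\omega4\Big).$$
By concavity, $|\phi|\le\omega(|z|)$ and $|\nabla\phi|\le C\omega(|z|)/|z|$. Since $\omega(r)/r$ is nonincreasing, $\phi$ has modulus of continuity $C\omega$. So Theorems A and B(a) fail for every such modulus.

**5. Theorem A fails for $k=1$.** Every real-valued $h\in W^{1,2}$ satisfies $h_{\bar z}=\overline{h_z}$ and $J=0$.
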